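\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Hecke operators and $p$-adic discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

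\begin{document}

\begin{abstract}
We prove that an inclusion between the kernels of two systems of Hecke operators on the complex $L^2$-space of a semisimple $p$-adic group implies a $p$-adic a priori estimate between these systems, in every algebraic weight.
We deduce that the $p$-adic matrix coefficients of an irreducible locally algebraic representation can vanish at infinity only if its smooth part is square-integrable, and we determine when this happens for the Steinberg representation.
For split groups, we also deduce that every nonzero spherical Hecke operator is a closed embedding on the universal Banach module of Schneider--Teitelbaum and is surjective on bounded functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\G$ be a connected semisimple group over a finite extension $F$ of $\Q_p$, and put $G=\G(F)$.
Much of the arithmetic of a smooth representation $\pi$ of $G$ is carried by eigenvalues of Hecke operators.
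For instance, Oi, Sakamoto and Tamori \cite{OST} express every unramified local $L$-function through characteristic polynomials of double coset operators $\mathbbm{1}_{\mu}$.
Their model is a formula of Taylor, which arose in the theory of $p$-adic families of Siegel modular forms.

In that theory the coefficients are $p$-adic, $\pi$ is replaced by $\pi\otimes V$ for an algebraic representation $V$, and Hecke operators act on $p$-adic Banach spaces.
The universal such space is the completed compact induction $c_0(G/J,V)$ of Schneider--Teitelbaum \cite{ST}, where $J$ is an open compact subgroup.
It is the $p$-adic counterpart of $\ell^2(G/J)$, and the conjectures of \cite{ST,BS} on invariant norms are statements about its quotients by Hecke operators.
On $\ell^2(G/J)$, the Plancherel formula tells us the kernel of any Hecke operator.
On $c_0(G/J,V)$ there is no such formula, since Haar measure is not $p$-adically bounded.

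Our purpose is to show that the complex theory nevertheless controls the $p$-adic one.
Two examples indicate what has to be explained.
In both, $G=\PGL_2(\Q_p)$ and $V=\Sym^m\otimes\det^{-m/2}$ with $m>0$ even.

First, let $K=\PGL_2(\Z_p)$ and let $T$ be the usual Hecke operator on $c_0(G/K,V)$, scaled to have norm one.
If $m<p$, then $T-a$ is injective modulo the maximal ideal for every integral $a$, so it is an isometry.
If $m>p$, the reduction of $T$ kills all polynomials divisible by $x^py-xy^p$.
Reduction then no longer decides whether $T-a$ is injective, or whether its image is closed.

Second, let $\St$ be the Steinberg representation.
Then $\St\otimes V$ is a space of locally polynomial functions of degree at most $m$, taken modulo polynomials.
The finite difference
\[
f\longmapsto\sum_{i=0}^{m+1}(-1)^i\binom{m+1}{i}f(i)
\]
is a linear form on this space, and its matrix coefficients tend to zero $p$-adically at infinity.
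Hence the operator $U_p$ has an eigenvector in $c_0(G/I,V)$, where $I$ is an Iwahori subgroup, although it has no eigenvector of finite support.

In the second example the eigenvalue also occurs in $\ell^2$, while in the first it never does.
Our main theorem shows that this is the reason for the difference.
We fix a field isomorphism $\iota\colon\ol{\Q}_p\to\C$.
A matrix $A$ with entries in the Hecke algebra $\mcH_J$ acts on tuples of elements of $c_0(G/J,V)$.
Through $\iota$, it also gives an operator $A^{(2)}$ on tuples of elements of $\ell^2(G/J)$ (see Section \ref{subsec:spaces}).

\begin{thm}[Theorem \ref{thm:estimate}]\label{thm:A}
Let $A$ and $B$ be matrices over $\mcH_J$, both with $n$ columns.
Assume that $\Ker A^{(2)}\subset\Ker B^{(2)}$.
Then, for every algebraic representation $V$, there is a constant $C$ such that
\[
\|Bu\|\le C\|Au\|\quad\text{for all $u\in c_0(G/J,V)^n$.}
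\]
\end{thm}

There is no restriction on $p$, $F$, the rank, the level or the weight.
Note that the hypothesis is qualitative, while the conclusion is an estimate.
The same estimate is usually false in $\ell^2$, because of the continuous spectrum.

The first application concerns the Banach space $C_0(G)$ of $p$-adic continuous functions on $G$ which vanish at infinity.
Its irreducible subrepresentations may be regarded as $p$-adic discrete series.
The definition involves no archimedean absolute value, but the answer does.

\begin{thm}[Theorems \ref{thm:discrete} and \ref{thm:St}]\label{thm:B}
Let $\pi$ be an absolutely irreducible admissible smooth representation of $G$, and let $V$ be an absolutely irreducible algebraic representation.
\begin{enumerate}
\item If $\pi\otimes V$ embeds into $C_0(G)$, then $\pi\otimes_{\iota}\C$ is square-integrable.
\item The representation $\St\otimes V$ embeds into $C_0(G)$ if and only if $V$ is nontrivial on every isotropic almost $F$-simple factor of $\G$.
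\end{enumerate}
\end{thm}

Assertion (1) also holds for approximate embeddings, defined modulo high powers of $p$.
Moreover, the locally algebraic subrepresentations $\pi\otimes V$ of $C_0(G)$ with $\pi$ of finite length are semisimple.
For $\PGL_n(F)$, we obtain the complete list of the irreducible $\pi\otimes V$ in $C_0(G)$ with $\pi$ Iwahori-spherical, and the complete list without this restriction when $n$ is prime (Corollary \ref{cor:PGL}).

The second application is an analogue on the Bruhat--Tits building of the theorem of Malgrange and Ehrenpreis on fundamental solutions.

\begin{thm}[Theorem \ref{thm:spherical}]\label{thm:C}
Assume that $\G$ is split and that $K$ is hyperspecial.
For every $V$, every nonzero element of $\mcH_K$ is injective with closed image on $c_0(G/K,V)$, and is surjective on the space $\ell^{\infty}(G/K,V)$ of bounded functions.
\end{thm}

This applies in particular to the operators which act on unramified representations by $L(s,\pi,r)^{-1}$.
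It shows that the specialization of the universal Banach module along a hypersurface is a plain quotient, with no closure to be taken, and it tells us exactly when this quotient is nonzero (Corollary \ref{cor:quotient}).

Let us compare these results with earlier work.
Gro\ss e-Kl\"onne \cite{GK} proved that the universal module is free when $F=\Q_p$, the center is connected and the weight lies in the closed bottom alcove.
In that range this is much finer than Theorem \ref{thm:C}, but his method depends on the irreducibility of the weight modulo $p$.
For $\GL_2(\Q_p)$, the completed specializations in arbitrary weight were described by Berger and Breuil \cite{BB} using $(\varphi,\Gamma)$-modules.
Invariant norms were constructed for $\GL_2(F)$ under conditions on the weight or the eigenvalue \cite{dI,As}, and for $\GL_n(F)$ in many cases by patching \cite{CEGGPS}.
Sorensen \cite{So} proved, for all reductive groups, that $\pi\otimes V$ has an invariant norm when $\pi$ is square-integrable and the central character is unitary; see \cite{Te} for an early case.
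Having an invariant norm amounts to embedding into the \emph{bounded} functions, and many principal series do so as well.
Theorem \ref{thm:B} shows that vanishing at infinity separates the two classes.
Its second part also gives an explicit local proof of the Steinberg case of Sorensen's theorem for the weights in question.
As far as we know, Theorems \ref{thm:A} and \ref{thm:B} are new, and so is Theorem \ref{thm:C} in general weight.

Two natural problems are not solved here.
We do not prove the non-vanishing conjecture of \cite{ST,BS} in rank greater than one, where it concerns ideals which are not principal.
We also do not know the converse of Theorem \ref{thm:B} (1) for general square-integrable representations.

The proof of Theorem \ref{thm:A} runs as follows.
We choose a cocompact arithmetic lattice $\Gamma\subset G$ which is relatively compact at all archimedean places and at a \emph{second place above $p$}.
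Hecke operators become matrices over the group ring of $\Gamma$.
The archimedean places make $V$ unitary, so that the weight disappears from the $\ell^2$-theory.
The second $p$-adic place embeds the group ring isometrically into an Iwasawa algebra $\Lambda$.
By passing through the finite quotients of $\Gamma$, we transport the inclusion of kernels from $\ell^2(\Gamma)$ to $\Lambda$.
Since $\Lambda$ is Noetherian, the $p$-power torsion in the cokernel of $A$ has bounded exponent, and this bound is the constant $C$.

Several of these ingredients are borrowed.
A global form which is compact at infinity is the starting point of \cite{So}.
The comparison of Iwasawa modules with their finite layers goes back to Harris \cite{Ha}.
It was combined with $L^2$-methods by Calegari--Emerton \cite{CE} and by Bergeron--Linnell--L\"uck--Sauer \cite{BLLS}, in order to bound multiplicities and Betti numbers.
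The approximation theorem that we need is due to L\"uck \cite{Lu} for rational coefficients and to Jaikin-Zapirain \cite{JZ} for complex ones.
What we add is the use of this circle of ideas to obtain local estimates for $p$-adic norms.

\subsection*{Notations and conventions}
The coefficient field $E\subset\ol{\Q}_p$ is a finite extension of $\Q_p$, with ring of integers $\mcO$, uniformizer $\varpi$ and residue field $k$.
We write $|\cdot|$ for the absolute value of $\ol{\Q}_p$, and $q$ for the cardinality of the residue field of $F$.
For an $E$-vector space $W$, we put $W_{\C}:=W\otimes_{E,\iota}\C$.

Bold letters denote algebraic groups, and italic letters their groups of rational points.
An \emph{algebraic representation} of $G$ is a finite-dimensional algebraic representation of $(\Res_{F/\Q_p}\G)_E$.
The group $G$ acts on $C_0(G)=C_0(G,E)$ and on $C_c^{\infty}(G,\mcO/\varpi^j)$ by right translation.
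We call an absolutely irreducible smooth $E$-representation $\pi$ \emph{square-integrable} if $\pi_{\C}$ is so.

\section{Hecke operators and arithmetic lattices}\label{sec:prelim}

This section introduces the function spaces and collects the three tools used in Section \ref{sec:estimate}.

\subsection{Spaces of functions}\label{subsec:spaces}
Let $J\subset G$ be an open compact subgroup and $V$ an algebraic representation.
We choose a $J$-stable $\mcO$-lattice $V^{\circ}\subset V$ and give $V$ the associated norm.
The dual $V^{\ast}$ is always given the dual lattice.
For a function $u\colon G/J\to V$, we put
\[
\|u\|:=\sup_{g\in G}\|g^{-1}u(gJ)\|.
\]
Let $\ell^{\infty}(G/J,V)$ be the Banach space of functions of finite norm.
Let $c_0(G/J,V)$ be the closure in it of the space $C_c(G/J,V)$ of finitely supported functions.
The group $G$ acts isometrically on these spaces by $(gu)(x):=g\cdot u(g^{-1}x)$.
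The map $u\mapsto[g\mapsto g^{-1}u(gJ)]$ identifies $c_0(G/J,V)$ with the completed compact induction of \cite[Section 1]{ST}.
Finite direct sums are given the maximum norm.

Let $\mcH_J:=C_c(J\backslash G/J,E)$ be the Hecke algebra, where $J$ has volume one.
It acts on functions from $G/J$ to any $E$-vector space by
\begin{equation}\label{eq:action}
(hu)(gJ):=\sum_{xJ\in G/J}h(x)\,u(gxJ).
\end{equation}
This action commutes with $G$.
Each $h$ is bounded for the above norm, because $g^{-1}u(gxJ)=x\cdot(gx)^{-1}u(gxJ)$ and $h$ has compact support.

If $A$ is an $m\times n$ matrix over $\mcH_J$, then \eqref{eq:action} defines an operator from $n$-tuples of functions to $m$-tuples, again written $A$.
The same formula with $\iota(h(x))$ in place of $h(x)$ defines a bounded operator between complex Hilbert spaces
\[
A^{(2)}\colon\ell^2(G/J)^n\to\ell^2(G/J)^m.
\]

\begin{rem}\label{rem:Plancherel}
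The space $\ell^2(G/J)$ consists of the $J$-fixed vectors in the right regular representation $L^2(G)$, and \eqref{eq:action} is the usual action of $\mcH_J$ on it.
Hence, by the Plancherel decomposition, we have $\Ker A^{(2)}\subset\Ker B^{(2)}$ as soon as $\Ker\sigma(A)\subset\Ker\sigma(B)$ in $(\sigma^J)^n$ for Plancherel-almost every irreducible tempered representation $\sigma$.
\end{rem}

\subsection{An arithmetic lattice}\label{subsec:lattice}
We use the following consequence of a theorem of Borel and Harder \cite[Theorem B]{BH}.
Let $\mathsf{k}$ be a number field, and let finitely many places $v$ be given.
For each of them, prescribe a simply connected absolutely almost simple group over $\mathsf{k}_v$, all of the same absolute type.
Then there is a group over $\mathsf{k}$ with these localizations.

For uniform pro-$p$ groups we refer to \cite{DDMS}.
Recall that they are torsion-free, and that every compact $p$-adic Lie group has an open uniform subgroup.

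\begin{prop}\label{prop:lattice}
There is a discrete cocompact subgroup $\Gamma\subset G$ with the following properties.
\begin{enumerate}
\item The group $\Gamma$ is isomorphic to a dense subgroup of a uniform pro-$p$ group $\Pi$.
\item For every algebraic representation $V$, the space $V_{\C}$ has a $\Gamma$-invariant Hermitian inner product.
\end{enumerate}
\end{prop}

\begin{proof}
The simply connected cover of $\Res_{F/\Q_p}\G$ is a product $\prod_i\Res_{F_i/\Q_p}\G_i$, where each $\G_i$ is absolutely almost simple over a finite extension $F_i$ of $\Q_p$.
The map $\prod_i\G_i(F_i)\to G$ has finite kernel, and its image is open and of finite index.

For each $i$, we choose a totally real number field $\mathsf{k}_i$ with two distinct places $v_i,w_i$ above $p$ such that $\mathsf{k}_{i,v_i}\cong F_i$.
To find one, take a separable polynomial over $\Q_p$ defining the algebra $F_i\times\Q_p$.
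By weak approximation, there is a rational polynomial of the same degree which is $p$-adically close to it, has distinct real roots, and is Eisenstein at another prime.
By Krasner's lemma it defines a field as required.

Let $\bfH_i$ be a group over $\mathsf{k}_i$ which is isomorphic to $\G_i$ at $v_i$ and is compact at all real places.
Let $\Gamma_i$ be the intersection of $\bfH_i(\mathsf{k}_i)$ with an open compact subgroup of the finite adelic points away from $v_i$.
Since $\bfH_i$ is anisotropic, its adelic quotient is compact.
Hence $\Gamma_i$ is discrete and cocompact in $\G_i(F_i)$.

The group $\prod_i\Gamma_i$ embeds into $\prod_i\bfH_i(\mathsf{k}_{i,w_i})$, and its closure there is a compact $p$-adic Lie group.
Let $\Pi$ be an open uniform subgroup of this closure, and put $\Gamma:=\Pi\cap\prod_i\Gamma_i$.
Then $\Gamma$ is dense in $\Pi$ and has finite index in $\prod_i\Gamma_i$.
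Being torsion-free, it maps injectively to $G$, with discrete cocompact image.
This proves (1).

Through $\iota$, the space $V_{\C}$ is an algebraic representation of $\prod_{i,\tau}\bfH_i\otimes_{\mathsf{k}_i,\iota\tau}\C$, where $\tau$ runs over the embeddings of $F_i$ into $\ol{\Q}_p$.
The restriction of each $\iota\tau$ to $\mathsf{k}_i$ is a real embedding.
Thus $\Gamma$ acts on $V_{\C}$ through the compact group $\prod_{i,\tau}(\bfH_i\otimes_{\mathsf{k}_i,\iota\tau}\R)(\R)$, and (2) follows.
\end{proof}

We fix $\Gamma$ and $\Pi$ from now on.
We put
\[
d:=\dim\Pi,\qquad \Pi_r:=\Pi^{p^r},\qquad\Gamma_r:=\Gamma\cap\Pi_r.
\]
Then $\Gamma/\Gamma_r=\Pi/\Pi_r$ is a group of order $p^{rd}$, and $\bigcap_r\Gamma_r=\{1\}$.
Note that $\Gamma$ is finitely generated, since $G$ is compactly generated.

\subsection{The Iwasawa algebra}\label{subsec:Iwasawa}
Put $\Lambda:=\mcO[[\Pi]]$ and $R_r:=E[\Pi/\Pi_r]$.
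By results of Lazard (see \cite[Chapter 7]{DDMS}), the ring $\Lambda$ is Noetherian, and the graded ring of $k[[\Pi]]$ for the powers of its maximal ideal is a polynomial ring $k[X_1,\ldots,X_d]$.
Here $X_i$ is the symbol of $\gamma_i-1$, for a minimal set of topological generators $\gamma_1,\ldots,\gamma_d$ of $\Pi$.

The second part of the next lemma is a special case of the estimate of Harris \cite{Ha}; we include the short proof.

\begin{lem}\label{lem:Iwasawa}
\begin{enumerate}
\item We have $\mcO[\Gamma]\cap\varpi^j\Lambda=\varpi^j\mcO[\Gamma]$ for all $j\ge0$.
\item For every nonzero $y\in\Lambda$, we have $\lim_{r\to\infty}p^{-rd}\dim_E(R_r\,y)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any finite subset of $\Gamma$ injects into $\Pi/\Pi_r$ for large $r$.
So the coefficients of an element of $\mcO[\Gamma]$ can be read off from its image in $\mcO[\Pi/\Pi_r]$.

(2) We may assume that the reduction $\ol{y}\in k[[\Pi]]$ is nonzero.
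The rank of a matrix does not increase under reduction, so it suffices to bound $\dim_k(k[\Pi/\Pi_r]\,\ol{y})$ from below.

The kernel of $k[[\Pi]]\to k[\Pi/\Pi_r]$ contains the elements $(\gamma_i-1)^{p^r}$ and has codimension $p^{rd}$.
Hence the graded ring of $k[\Pi/\Pi_r]$ is
\[
k[X_1,\ldots,X_d]/(X_1^{p^r},\ldots,X_d^{p^r}).
\]
Let $s$ be the symbol of $\ol{y}$, and let $e$ be its degree.
In the products $X_1^{a_1}\cdots X_d^{a_d}s$ with $0\le a_i<p^r-e$, every exponent is less than $p^r$.
These products are therefore linearly independent in the above quotient, and they are symbols of elements of $k[\Pi/\Pi_r]\,\ol{y}$.
Thus the dimension in question is at least $(p^r-e)^d$ for large $r$.
\end{proof}

\subsection{Approximation of $\ell^2$-kernels}\label{subsec:Luck}
Let $\phi$ be a homomorphism between free left $\C[\Gamma]$-modules of finite rank.
Tensoring with $\C[\Gamma/\Gamma_r]$ and with $\ell^2(\Gamma)$, we get operators $\phi_r$ and $\phi_{\ell^2}$.
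The following is the residually finite case of the L\"uck approximation theorem over $\C$.

\begin{thm}[{\cite[Theorem 1.3]{JZ}}]\label{thm:Luck}
As $r\to\infty$, the ratio $\dim_{\C}(\Ker\phi_r)/[\Gamma:\Gamma_r]$ converges to the von Neumann $\Gamma$-dimension of $\Ker\phi_{\ell^2}$.
\end{thm}

We only need that the limit exists and depends on $\phi$ only through $\Ker\phi_{\ell^2}$.

\section{The a priori estimate}\label{sec:estimate}

In this section, $A$ and $B$ are matrices over $\mcH_J$ of sizes $m\times n$ and $m'\times n$ such that
\[
\Ker A^{(2)}\subset\Ker B^{(2)}.
\]
We fix an algebraic representation $V$.

\subsection{Kernels over the Iwasawa algebra}\label{subsec:kernel}
Let $\mcL$ be the unit ball of $C_c(G/J,V)$, that is,
\[
\mcL=\bigoplus_{gJ\in G/J}gV^{\circ}.
\]
Since $\Gamma$ is discrete, torsion-free and cocompact, it acts freely on $G/J$ with finitely many orbits.
Hence $\mcL$ is a free left $\mcO[\Gamma]$-module of finite rank.
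A basis is given by $\mcO$-bases of the summands $gV^{\circ}$ at representatives of the orbits.

After multiplying $A$ and $B$ by a power of $\varpi$, we may assume that they define $\mcO[\Gamma]$-linear maps $\mcL^n\to\mcL^m$ and $\mcL^n\to\mcL^{m'}$.
We put $\mcL_{\Lambda}:=\Lambda\otimes_{\mcO[\Gamma]}\mcL$.
We write $A_{\Lambda},B_{\Lambda}$ for the maps obtained by tensoring with $\Lambda$, and $A_r,B_r$ for those obtained by tensoring with $R_r$.

\begin{prop}\label{prop:kernel}
We have $\Ker A_{\Lambda}\subset\Ker B_{\Lambda}$.
\end{prop}

\begin{proof}
We first compute the $\ell^2$-completion of $\mcL\otimes_{\mcO,\iota}\C=C_c(G/J,V_{\C})$.
Every element of this space is uniquely a finite sum $u=\sum_{\gamma\in\Gamma}\gamma u_{\gamma}$, where each $u_{\gamma}$ is supported on a fixed set of representatives of $\Gamma\backslash G/J$.
Let $\|\cdot\|_2$ be a $\Gamma$-invariant Hermitian norm on $V_{\C}$, as in Proposition \ref{prop:lattice} (2).
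Then
\[
\sum_{x\in G/J}\|u(x)\|_2^2=\sum_{\gamma\in\Gamma}\sum_{x\in G/J}\|u_{\gamma}(x)\|_2^2.
\]
Therefore we have an identification
\[
\ell^2(\Gamma)\otimes_{\C[\Gamma]}C_c(G/J,V_{\C})=\ell^2(G/J)\otimes_{\C}V_{\C}.
\]
Formula \eqref{eq:action} does not involve the action of $G$ on $V$.
Hence $A$ and $B$ become $A^{(2)}\otimes1$ and $B^{(2)}\otimes1$ under this identification.

By our assumption, the maps $A$ and $(A,B)$ thus have the same $\ell^2$-kernel.
We apply Theorem \ref{thm:Luck} to both.
Since dimensions of kernels do not change under the extension $\iota\colon E\to\C$, we get
\begin{equation}\label{eq:small}
\dim_E B_r(\Ker A_r)=\dim_E\Ker A_r-\dim_E(\Ker A_r\cap\Ker B_r)=o(p^{rd}).
\end{equation}

Now let $z\in\Ker A_{\Lambda}$, and let $y\in\Lambda$ be any coordinate of $B_{\Lambda}z$ in a basis of $\mcL_{\Lambda}^{m'}$.
The left $R_r$-module generated by the image of $z$ is contained in $\Ker A_r$.
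Hence the same coordinate projection maps $B_r(\Ker A_r)$ onto a space containing $R_r\,y$.
By \eqref{eq:small} and Lemma \ref{lem:Iwasawa} (2), we must have $y=0$.
Thus $B_{\Lambda}z=0$.
\end{proof}

\subsection{Proof of the estimate}

\begin{thm}\label{thm:estimate}
There is a constant $C$ such that $\|Bu\|\le C\|Au\|$ for all $u\in c_0(G/J,V)^n$.
\end{thm}

\begin{proof}
We keep the normalization of Section \ref{subsec:kernel}.
The $\varpi$-power torsion of the cokernel of $A_{\Lambda}$ is a submodule of a finitely generated module over the Noetherian ring $\Lambda$.
As $\varpi$ is central, this submodule is killed by $\varpi^c$ for some $c\ge0$.
We show that $C=|\varpi|^{-c}$ works.
By continuity and scaling, we may assume that $u\in\mcL^n$.

Suppose that $Au=\varpi^ju'$ with $j\ge0$ and $u'\in\mcL^m$.
Then the class of $u'$ in the cokernel of $A_{\Lambda}$ is $\varpi$-power torsion.
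Hence $\varpi^cu'=A_{\Lambda}z$ for some $z\in\mcL_{\Lambda}^n$, and so
\[
\varpi^cu-\varpi^jz\in\Ker A_{\Lambda}.
\]
By Proposition \ref{prop:kernel} and Lemma \ref{lem:Iwasawa} (1), we obtain
\[
\varpi^cBu=\varpi^jB_{\Lambda}z\in\mcL^{m'}\cap\varpi^j\mcL_{\Lambda}^{m'}=\varpi^j\mcL^{m'}.
\]
In other words, $\|Au\|\le|\varpi|^j$ implies $\|Bu\|\le|\varpi|^{j-c}$.
Since $\|Au\|$ is either zero or a non-negative power of $|\varpi|$, the estimate follows.
\end{proof}

\section{Relation to the discrete series}\label{sec:discrete}

\subsection{Square-integrability is necessary}

\begin{thm}\label{thm:discrete}
Let $V$ be a nonzero algebraic representation.
Let $\pi$ be an admissible smooth $E$-representation of $G$ of finite length, whose irreducible constituents are absolutely irreducible.
\begin{enumerate}
\item If $\pi\otimes V$ embeds into a direct sum of copies of $C_0(G)$, then $\pi$ is a direct sum of square-integrable representations.
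\item Assume that $\pi$ is irreducible and not square-integrable.
Let $\Theta$ be a finitely generated $\mcO[G]$-submodule which spans $\pi\otimes V$.
Then there is $c\ge0$ such that
\[
\varpi^c\cdot\Hom_{\mcO[G]}\bigl(\Theta,C_c^{\infty}(G,\mcO/\varpi^j)\bigr)=0\quad\text{for all $j\ge1$.}
\]
\end{enumerate}
\end{thm}

\begin{proof}
We take $J$ so small that every irreducible constituent of $\pi$ has a nonzero $J$-fixed vector.
Let $e_1,\ldots,e_n$ be a basis of $\pi^J$.
The algebra $\mcH_J$ is finitely generated \cite{Be}.
For each $h$ in a finite set of generators and each $i$, we write down the relation expressing $he_i$ in this basis.
These relations form a matrix $A$ over $\mcH_J$ with $n$ columns.
A tuple $u=(u_i)$ in an $\mcH_J$-module satisfies $Au=0$ if and only if $e_i\mapsto u_i$ is a homomorphism of $\mcH_J$-modules.
In particular,
\[
\Ker A^{(2)}=\Hom_{\mcH_J}\bigl(\pi^J_{\C},L^2(G)^J\bigr).
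\]

Consider the image of such a homomorphism.
It is a finite-dimensional submodule of $L^2(G)^J$, so it is semisimple by unitarity.
Let $Y$ be a simple summand, and let $\sigma\subset L^2(G)$ be the closed subrepresentation generated by $Y$.
Then $\sigma^J=Y$.
In any orthogonal decomposition of $\sigma$ into two subrepresentations, one summand contains $Y$, hence is all of $\sigma$.
Thus $\sigma$ is an irreducible subrepresentation of $L^2(G)$.
Its smooth part is determined by $Y$, so it is the complexification of a square-integrable constituent of $\pi$.

Let $Z\subset\pi^J$ be the intersection of the kernels of all homomorphisms $\pi^J\to\tau^J$, where $\tau$ runs over the square-integrable constituents of $\pi$.
Spaces of homomorphisms between finite-dimensional modules commute with extension of scalars.
So the previous paragraph shows that every element of $\Ker A^{(2)}$ vanishes on $Z_{\C}$.
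Let $B$ be the scalar matrix whose rows are the coordinates of a basis of $Z$.
Then $\Ker A^{(2)}\subset\Ker B^{(2)}$, and Theorem \ref{thm:estimate} for the weight $V^{\ast}$ gives
\begin{equation}\label{eq:dual}
\|Bu\|\le C\|Au\|\quad\text{for all $u\in c_0(G/J,V^{\ast})^n$.}
\end{equation}

Let us show (1).
Let $\Phi\colon\pi\otimes V\to C_0(G)$ be $G$-equivariant, and let $\ell$ be its composition with evaluation at the identity.
For $e\in\pi^J$, we define $u_e\colon G/J\to V^{\ast}$ by
\[
u_e(gJ)(v):=\ell(ge\otimes v).
\]
We have $(g^{-1}u_e(gJ))(v)=\Phi(e\otimes v)(g)$, so $u_e$ lies in $c_0(G/J,V^{\ast})$.
By \eqref{eq:action}, the map $e\mapsto u_e$ is $\mcH_J$-linear.
Hence $u=(u_{e_i})_i$ satisfies $Au=0$, and \eqref{eq:dual} gives $Bu=0$.
This means that $\Phi$ vanishes on $Z\otimes V$.

If the maps $\Phi$ have no common kernel, we conclude that $Z=0$.
Then $\pi^J$ is a direct sum of simple modules $\tau^J$ with $\tau$ square-integrable.
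The subrepresentation of $\pi$ generated by one of these summands has this summand as its space of $J$-fixed vectors.
By the choice of $J$, it is irreducible, hence isomorphic to $\tau$.
Since $\pi^J$ generates $\pi$, we get (1).

We next show (2).
In this case $Z=\pi^J$, so we may take $B$ to be the identity matrix.
Any two choices of $\Theta$ are commensurable.
Thus we may assume that $\Theta$ is generated by the $e_i\otimes V^{\circ}$.
After scaling $A$, we may also assume that
\begin{equation}\label{eq:integral}
h(x)\,x^{-1}V^{\circ}\subset V^{\circ}\quad\text{for every entry $h$ of $A$ and every $x\in G$.}
\end{equation}

Let $\Phi\colon\Theta\to C_c^{\infty}(G,\mcO/\varpi^j)$ be a homomorphism, and define $\ell\colon\Theta\to\mcO/\varpi^j$ as before.
For each $i$ and each coset $gJ$, consider the linear form $v\mapsto\ell(ge_i\otimes v)$ on $gV^{\circ}$.
It vanishes for all but finitely many cosets.
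We lift it to $u_i(gJ)\in\Hom_{\mcO}(gV^{\circ},\mcO)$, lifting zero to zero.
This defines $u\in C_c(G/J,V^{\ast})^n$.

Let $(h_1,\ldots,h_n)$ be a row of $A$ and let $v\in gV^{\circ}$.
By \eqref{eq:integral} we have $h_i(x)v\in gxV^{\circ}$.
Therefore, modulo $\varpi^j$,
\[
\sum_i(h_iu_i)(gJ)(v)\equiv\sum_{i}\sum_{xJ\in G/J}\ell\bigl(gxe_i\otimes h_i(x)v\bigr)=\ell\Bigl(g\sum_ih_ie_i\otimes v\Bigr)=0.
\]
So $\|Au\|\le|\varpi|^j$, and \eqref{eq:dual} gives $\|u\|\le C|\varpi|^j$.
If $C\le|\varpi|^{-c}$, it follows that $\varpi^c\ell=0$, hence that $\varpi^c\Phi=0$.
\end{proof}

\begin{rem}\label{rem:Casselman}
Suppose that $\G$ is split and that $\pi$ is irreducible with a nonzero vector fixed by an Iwahori subgroup $I$.
Let $\rho$ be the half sum of the positive roots.
By Casselman's criterion \cite{Ca}, $\pi$ is square-integrable exactly when, for each nonzero dominant cocharacter $\mu$, every eigenvalue $a$ of the $I$-double coset of $\mu$ on $\pi^I$ satisfies $|\iota(a)|_{\C}<q^{\langle\rho,\mu\rangle}$.
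These eigenvalues are among those from which \cite{OST} builds the local $L$-functions.
It is well known that \emph{boundedness} of the $p$-adic matrix coefficients restricts their $p$-adic absolute values \cite[Lemma 1.6]{Em}.
Theorem \ref{thm:discrete} says that \emph{decay} restricts their archimedean absolute values.
\end{rem}

\subsection{The case of the Steinberg representation}\label{subsec:St}
Let $\mathbf{S}$ be a maximal $F$-split torus of $\G$ and $\mathbf{P}=\mathbf{M}\mathbf{N}$ a minimal parabolic subgroup, where $\mathbf{M}$ is the centralizer of $\mathbf{S}$.
Let $\ol{\mathbf{N}}$ be the opposite of $\mathbf{N}$, and $\Delta$ the set of simple relative roots.
For $\alpha\in\Delta$, let $P_{\alpha}\supset P$ be the parabolic subgroup attached to $\{\alpha\}$.
The Steinberg representation is
\[
\St:=C^{\infty}(G/P,E)\Big/\sum_{\alpha\in\Delta}C^{\infty}(G/P_{\alpha},E),
\]
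with the action by left translation.
We write $o$ for the base point of $G/P$.

We use two standard facts (see \cite[Section 3]{BoS} and \cite{Ca}).
The representation $\St$ is absolutely irreducible, and extension by zero from the open cell gives a bijection
\begin{equation}\label{eq:cell}
C_c^{\infty}(\ol{N}o,E)\xrightarrow{\ \cong\ }\St.
\end{equation}

\begin{thm}\label{thm:St}
Let $V$ be an absolutely irreducible algebraic representation.
Then $\St\otimes V$ embeds into $C_0(G)$ if and only if no isotropic almost $F$-simple factor of $\G$ acts trivially on $V$.
\end{thm}

For the ``if'' part, we construct a finite difference operator as in Section \ref{sec:intro}.
Choose a nonzero $\lambda\in(V^{\ast})^N$, and define a linear form on $C^{\infty}(G/P,E)\otimes V$ by
\[
\ell_0(f\otimes v):=f(o)\lambda(v).
\]
Its translates are given by $(g\ell_0)(f\otimes v)=f(go)\,(g\lambda)(v)$.

\begin{lem}\label{lem:Ore}
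There is $z\in E[\ol{N}]$ such that $z\ell_0$ is nonzero and factors through $\St\otimes V$.
\end{lem}

\begin{proof}
For each $\alpha\in\Delta$, we choose $n_{\alpha}\ne1$ in $\ol{N}\cap P_{\alpha}$ and put $z_{\alpha}:=(n_{\alpha}-1)^{\dim V}$.
Since $n_{\alpha}$ is unipotent, we have $z_{\alpha}\lambda=0$.
If $f\in C^{\infty}(G/P_{\alpha},E)$, then $f(n_{\alpha}^io)=f(o)$ for all $i$, and hence
\[
(z_{\alpha}\ell_0)(f\otimes v)=f(o)\,(z_{\alpha}\lambda)(v)=0.
\]
As $C^{\infty}(G/P_{\alpha},E)\otimes V$ is $G$-stable, it is also killed by $z\ell_0$ for every left multiple $z$ of $z_{\alpha}$.

The elements $n_{\alpha}$ generate a finitely generated torsion-free nilpotent group.
The group algebra of such a group is a Noetherian domain, and so a finite intersection of nonzero left ideals in it is nonzero.
Thus there is a nonzero $z$ which is a left multiple of every $z_{\alpha}$.
Finally $z\ell_0\ne0$, because the points $no$ for $n\in\ol{N}$ are distinct and can be separated by locally constant functions.
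\end{proof}

We put $S^+:=\{a\in S\mid|\alpha(a)|\ge1\text{ for all }\alpha\in\Delta\}$.

\begin{lem}\label{lem:decay}
Assume that no isotropic almost $F$-simple factor of $\G$ acts trivially on $V$.
Let $f\in C_c^{\infty}(\ol{N}o,E)$ and $v\in V$, and let $\Omega\subset G$ be compact.
Then $\ell_0(ga(f\otimes v))$ tends to $0$ as $a\to\infty$ in $S^+$, uniformly for $g\in\Omega$.
\end{lem}

\begin{proof}
The space $(V^{\ast})^N$ is stable under $P$, and $S$ acts on it through the restriction $\xi$ of the highest weight of $V^{\ast}$.
A nonzero dominant weight of an irreducible root system is a combination of the simple roots with strictly positive coefficients.
Moreover, each simple relative root of an almost $F$-simple factor is the restriction of a simple root of any one of its absolutely simple factors.
By our assumption, we therefore have
\[
|\xi(a)|=\prod_{\alpha\in\Delta}|\alpha(a)|^{m_{\alpha}}\quad\text{with all $m_{\alpha}>0$.}
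\]
Since $\G$ is semisimple, $|\xi(a)|\to\infty$ as $a\to\infty$ in $S^+$.

We have $\ell_0(ga(f\otimes v))=f(a^{-1}g^{-1}o)\,\lambda(gav)$.
Suppose that this is nonzero.
Then $a^{-1}g^{-1}o=no$, where $n$ lies in a compact subset of $\ol{N}$ depending only on $f$.
The element $y:=g\cdot ana^{-1}$ fixes $o$.
It lies in a compact subset of $P$ which is independent of $g$ and $a$, because the $S^+$-conjugates of a compact subset of $\ol{N}$ remain bounded.
From $ga=yan^{-1}$, we get
\[
\lambda(gav)=(a^{-1}y^{-1}\lambda)(n^{-1}v)=\xi(a)^{-1}\cdot(y^{-1}\lambda)(n^{-1}v).
\]
The last factor is bounded, and so is $f$.
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:St}]
Assume first that the condition on $V$ holds, and let $\ell:=z\ell_0$ be as in Lemma \ref{lem:Ore}.
By the Cartan decomposition, $G=\Omega S^+\Omega$ for a compact set $\Omega$.
For $x\in\St\otimes V$, the set $\Omega x$ is a bounded subset of a finite-dimensional subspace.
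By \eqref{eq:cell}, this subspace lies in the span of finitely many classes $f\otimes v$ with $f\in C_c^{\infty}(\ol{N}o,E)$.
Since $\ell$ is a finite combination of translates of $\ell_0$, Lemma \ref{lem:decay} shows that the continuous function $g\mapsto\ell(gx)$ vanishes at infinity.
We obtain a nonzero $G$-map $\St\otimes V\to C_0(G)$.
It is injective because $\St\otimes V$ is irreducible \cite{Pr}.

Conversely, suppose that an isotropic almost $F$-simple factor $\G_1$ acts trivially on $V$.
We write $\ol{N}=\ol{N}_1\times\ol{N}_2$, where $\ol{N}_1=\ol{N}\cap G_1$ and $\ol{N}_2$ comes from the other factors.
Choose open compact subgroups $Q_i\subset\ol{N}_i$ and an element $a\in S\cap G_1$ with $aQ_1a^{-1}\subsetneq Q_1$.
Let $f$ be the characteristic function of $Q_1Q_2o$, which is nonzero in $\St$ by \eqref{eq:cell}.
For $v\in V$ and $j\ge1$, we have
\[
f\otimes v=\sum_{n\in Q_1/a^jQ_1a^{-j}}na^j(f\otimes v).
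\]
Let $\varphi$ be the image of $f\otimes v$ under a $G$-map to $C_0(G)$.
The ultrametric inequality gives $|\varphi(g)|\le\sup_{n\in Q_1}|\varphi(gna^j)|$, and the right-hand side tends to $0$ as $j\to\infty$.
Hence $\varphi=0$, and the map is not injective.
\end{proof}

\begin{rem}
The hypothesis of Theorem \ref{thm:estimate} cannot be replaced by the corresponding one for finitely supported functions.
Indeed, let $\G$ be isotropic and let $A$ be the matrix of relations of $\St^J$.
Then $A$ is injective on finitely supported functions, as $\St$ is not supercuspidal.
However, it has a kernel in $c_0$ for the weights in Theorem \ref{thm:St}.
\end{rem}

\section{Applications in the unramified case}\label{sec:unramified}

From now on $\G$ is split.

\subsection{Spherical Hecke operators}
Let $K$ be a hyperspecial maximal compact subgroup of $G$.

\begin{thm}\label{thm:spherical}
Let $V$ be an algebraic representation and let $h\in\mcH_K$ be nonzero.
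\begin{enumerate}
\item There is a constant $C$ such that $\|u\|\le C\|hu\|$ for all $u\in c_0(G/K,V)$.
\item The operator $h$ is surjective on $\ell^{\infty}(G/K,V)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Macdonald's formula \cite{Ma}, the spherical part of the Plancherel measure is absolutely continuous with respect to the Haar measure on the compact torus of unitary unramified characters.
The Satake transform of $\iota(h)$ is a nonzero trigonometric polynomial on this torus, so it is nonzero almost everywhere.
By Remark \ref{rem:Plancherel}, $h^{(2)}$ is injective.
Now (1) is Theorem \ref{thm:estimate} with $A=h$ and $B=1$.

The pairing $(u,u')\mapsto\sum_{x\in G/K}\langle u(x),u'(x)\rangle$ identifies $\ell^{\infty}(G/K,V)$ with the continuous dual of $c_0(G/K,V^{\ast})$.
Under this pairing, $h$ is the transpose of $h^{\vee}$, where $h^{\vee}(g):=h(g^{-1})$.
By (1), $h^{\vee}$ is a topological isomorphism onto a closed subspace.
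The Hahn--Banach theorem holds over $E$, so the transpose is surjective.
\end{proof}

For example, suppose that $q^{1/2}\in E$.
Let $r$ be an algebraic representation of the dual group and let $t\in E$.
Let $h_{r,t}\in\mcH_K$ be the element whose Satake transform is $\det(1-t\,r(\cdot))$.
It acts on the spherical vector of an unramified representation $\pi$ by the value of $L(s,\pi,r)^{-1}$ at $q^{-s}=t$.
It is nonzero unless $t=1$ and $0$ is a weight of $r$.
Outside this case, Theorem \ref{thm:spherical} applies to it.

Now let $V$ be absolutely irreducible, and assume that $E$ contains the images of all embeddings of $F$.
Let $\mcB$ be the Banach--Hecke algebra.
We recall from \cite[Lemma 1.3]{ST} and \cite[Section 2]{BS} that $\mcB$ is the algebra of all continuous $G$-endomorphisms of $c_0(G/K,V)$, that $\mcH_K$ is dense in it, and that it is the algebra of functions on an explicit affinoid of Satake parameters.

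\begin{cor}\label{cor:quotient}
Let $h\in\mcH_K$ be nonzero, and let $\widehat{X}_h$ be the universal unitary completion of $X_h:=C_c(G/K,V)/hC_c(G/K,V)$.
\begin{enumerate}
\item We have an exact sequence of Banach representations
\[
0\to c_0(G/K,V)\xrightarrow{\ h\ }c_0(G/K,V)\to\widehat{X}_h\to0.
\]
\item The space $\widehat{X}_h$ is nonzero if and only if $h$ has a zero on the affinoid of $\mcB$.
\item If $\G$ has rank one, then $c_0(G/K,V)$ is faithfully flat over $\mcB$.
\end{enumerate}
\end{cor}

\begin{proof}
The image of the unit ball of $C_c(G/K,V)$ is a finitely generated $\mcO[G]$-submodule spanning $X_h$.
The completion with respect to it is $\widehat{X}_h$ \cite[Proposition 1.17]{Em}.
So $\widehat{X}_h$ is the quotient of $c_0(G/K,V)$ by the closure of the image of $h$, and (1) follows from Theorem \ref{thm:spherical} (1).

By (1), $\widehat{X}_h$ vanishes exactly when $h$ is bijective.
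In that case $h^{-1}$ is continuous and commutes with $G$, so it lies in $\mcB$.
Thus $\widehat{X}_h=0$ exactly when $h$ is a unit of $\mcB$, which gives (2).

In rank one, $\mcH_K$ is a polynomial ring in one variable.
Let $\mathfrak{m}$ be a maximal ideal of $\mcB$.
Since $\mcB/\mathfrak{m}$ is finite over $E$, the ideal $\mathfrak{m}\cap\mcH_K$ is generated by an irreducible polynomial $h$.
The image of the field $\mcH_K/h\mcH_K$ in the Banach algebra $\mcB/h\mcB$ is dense and finite-dimensional, so $\mathfrak{m}=h\mcB$.
The element $h$ is injective on $c_0(G/K,V)$, hence also on $\mcB$.
Therefore the local rings of $\mcB$ at maximal ideals are discrete valuation rings, and the corresponding localizations of $c_0(G/K,V)$ are torsion-free.
This proves flatness, and faithfulness follows from (2).
\end{proof}

\subsection{The case of $\PGL_n$}
Let $\G=\PGL_n$ with $n\ge2$, and let $V$ be an absolutely irreducible algebraic representation.

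\subsubsection{The discrete spectrum}

\begin{cor}\label{cor:PGL}
Let $\pi$ be an absolutely irreducible admissible smooth representation of $G$.
Assume that $\pi$ is Iwahori-spherical or that $n$ is prime.
Then $\pi\otimes V$ embeds into $C_0(G)$ if and only if one of the following holds:
\begin{itemize}
\item $\pi$ is supercuspidal;
\item $\pi$ is a twist of $\St$ by a smooth character, and $V$ is nontrivial.
\end{itemize}
\end{cor}

\begin{proof}
Under either assumption, a square-integrable $\pi$ is supercuspidal or a twist of $\St$ \cite[Section 9]{Ze}.
Smooth characters of $G$ have finite order, so twisting does not affect the question.
If $\pi$ is supercuspidal, then products of its compactly supported matrix coefficients with those of $V$ give an embedding.
The rest follows from Theorems \ref{thm:discrete} and \ref{thm:St}.
\end{proof}

\subsubsection{The operator of the standard $L$-function}
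Let $\mu=(1,0,\ldots,0)$, and let $J_{\mu}$ be the standard parahoric subgroup of type $(1,n-1)$.
Let $\mathbbm{1}_{\mu}\in\mcH_{J_{\mu}}$ be the characteristic function of the double coset of the value of $\mu$ at a uniformizer $\varpi_F$ of $F$.
By \cite{OST}, its eigenvalues on the $J_{\mu}$-fixed vectors of an unramified principal series are $q^{(n-1)/2}$ times the inverse roots of the standard Euler factor.

\begin{cor}
Assume that $V$ is nontrivial, and let $a\in E$.
If $n=2$ and $a=\pm1$, then $a$ is an eigenvalue of $\mathbbm{1}_{\mu}$ on $c_0(G/J_{\mu},V)$.
In all other cases, $\mathbbm{1}_{\mu}-a$ is injective with closed image on this space.
\end{cor}

\begin{proof}
The Iwahori-spherical tempered representations of $G$ form finitely many families, indexed by the partitions $n=n_1+\cdots+n_l$.
A member of such a family is induced from twists of the Steinberg representations of the groups $\GL_{n_i}(F)$ by unitary unramified characters $\psi_i$ with $\prod_i\psi_i^{n_i}=1$.
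On each family, the Plancherel measure is absolutely continuous with respect to the Haar measure on this compact group of characters \cite{Wa}.

By the formula just recalled, every eigenvalue of $\mathbbm{1}_{\mu}$ on such a representation has the form $q^{j/2}\psi_i(\varpi_F)$ with $j\in\Z$.
If $l\ge2$, then $\psi_i(\varpi_F)$ is non-constant on each connected component of the family, so $\iota(a)$ is an eigenvalue only on a set of measure zero.
If $l=1$, the representation is an unramified twist of $\St$.
For $n\ge3$ it has no nonzero $J_{\mu}$-fixed vector.
For $n=2$ there are two such twists, with eigenvalues $1$ and $-1$.

Hence, outside the stated case, $(\mathbbm{1}_{\mu}-a)^{(2)}$ is injective by Remark \ref{rem:Plancherel}, and Theorem \ref{thm:estimate} applies.
In the stated case, let $\pi$ be the twist of $\St$ with eigenvalue $a$.
Theorem \ref{thm:St} gives an embedding of $\pi\otimes V^{\ast}$ into $C_0(G)$.
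For a nonzero $e\in\pi^{J_{\mu}}$, the function $u_e$ from the proof of Theorem \ref{thm:discrete} is the required eigenvector.
\end{proof}

\end{document}
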